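\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}

\begin{document}

\title{Jamming of weakly disordered crystals in finite dimensions:\\ a sum rule for the contact number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the jamming of crystals with small polydispersity $\eta$ in finite dimensions, with all particles mobile. For harmonic spheres with Gaussian disorder on the triangular and fcc lattices, we prove a sum rule that relates the excess contact number per particle $\delta z$ to the equation of state. It holds for every local energy minimum close to the lattice, in the thermodynamic limit followed by $\eta\to0$ at fixed $p/\eta$, where $p$ is the pressure. For polydisperse disks, $\delta z$ lies between $6gp/\eta$ and $8gp/\eta$ at small $p/\eta$, where $1-g\eta$ is the mean diameter at jamming. For independent interaction ranges, the sum rule determines $\delta z$ exactly in every dimension. For additive spheres in three dimensions, it gives a lower bound. The linear law, previously a mean-field prediction in conflict with fits to simulations, is thus established in finite dimensions together with its amplitude. We also prove that the force network is unique well above $p\sim\eta^2$, and we bound the excess contact number as $p\to0$ at fixed $\eta$, uniformly in the system size.
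\end{abstract}

\maketitle

\section{Introduction}

Crystals and amorphous packings of repulsive spheres lose their rigidity in different ways. A perfect crystal keeps all of its contacts down to zero pressure $p$. An amorphous packing sheds contacts until it is isostatic, and its excess contact number vanishes as $p^{1/2}$~\cite{ohern,wyart}. Simulations show that weak disorder, such as a small polydispersity $\eta$, is enough to turn the first behavior into the second~\cite{goodrich,tong,charbonneau}.

Ikeda explained this crossover with a model of one particle in a frozen cage in infinite dimensions~\cite{ikeda}. His replica calculation predicts three regimes for the excess contact number $\delta z$. It is constant for $p\gg\eta$ and proportional to $p/\eta$ for $\eta^2\ll p\ll\eta$. After a replica symmetry breaking (RSB) transition at $p\sim\eta^2$, it is proportional to $p^{1/2}$. Rigorous results have recently been announced for the related spherical perceptron~\cite{openai,aronow}, which is also a mean-field model.

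Much less is known in finite dimensions. Lattices of disks with random radii have long been simulated~\cite{stauffer}, and their mechanics becomes a convex problem if the displacements are linearized~\cite{roux}. Perturbation theory around the fully connected lattice describes the first broken contacts~\cite{acharya}, but not the regime $p\ll\eta$, where a finite fraction of the contacts is open. Jammed disks with generic radii are known to be isostatic~\cite{isostatic,sticky}, but these theorems concern $p=0$ only. The latest simulations, by Zhang, Si, Xu, and Tong, find an intermediate regime with an excess contact number $\sim p^{0.83}$ in both two and three dimensions~\cite{zhang}. Even the exponent of this regime is therefore unsettled.

In this work we determine the exponent and the amplitude for the many-body problem. Gaussian integration by parts expresses the number of states of self-stress through the energy and the pressure. This yields $\delta z\propto p/\eta$ for polydisperse disks, and in any dimension if the interaction ranges have an independent random part. We use neither replicas nor an effective medium approximation, and we control the error of the linearization uniformly in the system size.

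\section{Model}

We place $N=L^d$ particles near the sites of the lattice $A_d=\{x\in\mathbb{Z}^{d+1}:\sum_kx_k=0\}/\sqrt2$, with $d\ge2$. This is the triangular lattice for $d=2$ and the fcc lattice for $d=3$. The bond vectors are $(\be_k-\be_l)/\sqrt2$ with $0\le l<k\le d$. The vectors $\bc_k=(\be_k-\be_0)/\sqrt2$, $k=1,\dots,d$, form a basis, and the system has period $L\ge5$ along each of them. A site has $Z_0=d(d+1)$ neighbors, and there are $M=Z_0N/2$ bonds.

Let $u_i$ be the displacement of particle $i$. For the bond $\mu$ from $i$ to $j=i+\bn_\mu$, we write $\nabla_\mu u=u_j-u_i$. The energy, contact forces, and gaps are
\begin{align}
V&=\frac12\sum_\mu F_\mu^2,\qquad F_\mu=(-h_\mu)_+,\nonumber\\
h_\mu&=|\bn_\mu+\nabla_\mu u|-\sigma_\mu,
\end{align}
where $x_+=\max(x,0)$. The interaction ranges are
\begin{align}
\sigma_\mu&=1+\eta(a+b_\mu),\nonumber\\
b_\mu&=\sqrt{1-\nu}\,\frac{\xi_i+\xi_j}{2}+\sqrt{\nu}\,\xi_\mu .
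\end{align}
The $\xi$'s are independent standard Gaussian variables, and $a$ controls the compression. For $\nu=0$ we have ordinary additive spheres with diameters $1+\eta(a+\xi_i)$. For $\nu=1$ the ranges are independent, as in Ref.~\cite{ikeda}. We write $b=D\xi$, so that $b$ has covariance $\Gamma=DD^T$, and we denote the disorder average by $\E$.

To stay in the crystal, we restrict the configurations to
\begin{align}
|\bc_k\cdot\nabla_\mu u|\le\epsilon\quad\text{for all }k,\mu. \label{wall}
\end{align}
Only relative displacements of neighbors are bounded. By a \emph{minimum} we mean any local minimum of $V$ on this set. Minima always exist, and they include every unrestricted local minimum that obeys Eq.~(\ref{wall}). The limit of weak disorder is
\begin{align}
K\equiv\epsilon/\eta\to\infty,\qquad \theta\equiv\epsilon^2/\eta\to0, \label{limit}
\end{align}
for instance $\epsilon=\eta^{2/3}$ with $\eta\to0$. The restriction is then active on a fraction $O(1/K)$ of the bonds, and on none if $K\gg N$ (Appendix~\ref{app:lattice}).

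The contacts are the bonds with $h_\mu\le0$. A state of self-stress is a set of tensions on the contacts that exerts no net force on any particle. If $N_s$ is the dimension of the space of such states, we define
\begin{align}
p=\frac1M\sum_\mu F_\mu,\qquad \delta z=\frac{2N_s}{N}.
\end{align}
Suppose that no gap is exactly zero, and that $N_+$ particles bear load, with mean contact number $Z$. Then $\delta z=(N_+/N)(Z-2d)$ up to terms that vanish in our limit (Appendix~\ref{app:transfer}).

Below, $|\cdot|$ and $\ip{\cdot}{\cdot}$ are the Euclidean norm and scalar product. The positive constants $C$ and $c$ depend only on $d$, $\nu$, and a bound on $|a|$.

\section{Uniqueness of the force network}

We introduce the reduced variables $w=u/\eta$, $f=F/\eta$, and $\ell=a+b$. Equation~(\ref{wall}) says that $w$ lies in the convex set $\Omega_K=\{w:|\bc_k\cdot\nabla_\mu w|\le K\}$. With the rigidity matrix of the perfect lattice, $(Rw)_\mu=\bn_\mu\cdot\nabla_\mu w$, we have
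\begin{align}
f&=(\ell-Rw-q)_+,\nonumber\\
0&\le q_\mu\le\frac{\eta}{2}|\nabla_\mu w|^2\le C\theta, \label{q}
\end{align}
where $q$ is the nonlinear part of the bond length. The rigidity matrix $R_u$ of the displaced configuration obeys $|(R_uv-Rv)_\mu|\le C\epsilon|\nabla_\mu v|$.

At a minimum, $\ip{f}{R_u(v-w)}\le0$ for all $v\in\Omega_K$. Since $\epsilon K=\theta$, this implies
\begin{align}
\ip{f}{R(v-w)}\le C\theta\sum_\mu f_\mu. \label{vi}
\end{align}
We apply Eq.~(\ref{vi}) to two minima $w$ and $w'$, and use $(x_+-y_+)^2\le(x_+-y_+)(x-y)$. This gives
\begin{align}
|f-f'|^2&\le\ip{f-f'}{R(w'-w)+q'-q}\nonumber\\
&\le C\theta\sum_\mu(f_\mu+f'_\mu). \label{close}
\end{align}

\begin{result}\label{res:unique}
For small $\epsilon$, any $N$, and any realization of the disorder, two minima satisfy
\begin{align}
\frac1M\sum_\mu(F_\mu-F'_\mu)^2\le C\epsilon^2(p+p').
\end{align}
\end{result}

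The relative difference between the forces is thus $O(K\eta/\sqrt p)$. Minima with distortions of order $\eta$ can have macroscopically different force networks only when $p\lesssim\eta^2$. This is the scale of the mean-field RSB transition.

\section{Sum rule}
\label{sec:sum}

We first treat the linearized problem, which is to minimize $\frac12|(\ell-Rw)_+|^2$ over $\Omega_K$. Let $w^0$ be the minimizer with the least $|\nabla w|$, and let $f^0=(\ell-Rw^0)_+$. Equation~(\ref{vi}) holds for $f^0$ with zero on the right. The argument of Eq.~(\ref{close}) then shows that $f^0$ is a $1$-Lipschitz function of $\ell$, and that Eq.~(\ref{close}) also holds with $f'=f^0$. Since $|f^0|\le|\ell|$, every minimum of the full model obeys
\begin{align}
|f-f^0|\le C\sqrt\theta\,(\sqrt M+|\ell|). \label{close0}
\end{align}

For a set of bonds $G$ and a set of sites $J$, let $S(G,J)$ be the space of vectors $\omega$ supported on $G$ such that $R^T\omega$ vanishes outside $J$. Then $S(G)=S(G,\emptyset)$ is the space of self-stresses of $G$ on the perfect lattice. Let $G^0=\{\mu:f_\mu^0>0\}$, and let $J^0$ be the set of ends of the bonds on which $w^0$ saturates a constraint. For a subspace $W$ with orthogonal projector $P_W$, we put
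\begin{align}
T(W)=\tr(P_W\Gamma).
\end{align}

The saturated constraints define an affine space containing $w^0$. Let $S'$ consist of the vectors on $G^0$ that are orthogonal to $Rv$ for all $v$ tangent to this space. Then $S(G^0)\subset S'\subset S(G^0,J^0)$, and stationarity gives $f^0\in S'$. Hence
\begin{align}
f^0=P_{S'}(\ell-R\bar w),
\end{align}
where $\bar w$ is any fixed point of the affine space. The Lipschitz function $f^0(\xi)$ therefore agrees at each point with one of finitely many affine maps. Almost everywhere it has the derivative of that map, $\partial f^0/\partial\xi=P_{S'}D$. Gaussian integration by parts yields $\E\ip{b}{f^0}=\E\,T(S')$. Because $\E|J^0|\le CM/K$ (Appendix~\ref{app:lattice}), we obtain
\begin{align}
\E\ip{b}{f^0}=\E\,T(S(G^0))+O(M/K). \label{stein}
\end{align}
The same device is used in statistics to count the degrees of freedom of a constrained least-squares fit~\cite{stein,meyer}.

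The left side of Eq.~(\ref{stein}) is a derivative of the energy. We define
\begin{align}
\EE_{L,K}(a,s)=\frac{1}{2M}\E\min_{w\in\Omega_K}|(a+sb-Rw)_+|^2 .
\end{align}
In Appendix~\ref{app:eos} we show that this converges to $s^2\EE(a/s)$ when $L\to\infty$ and then $K\to\infty$, and that its derivatives converge too. At $s=1$,
\begin{align}
\frac1M\E\sum_\mu f^0_\mu&\to\EE'(a),\nonumber\\
\frac1M\E\ip{b}{f^0}&\to\Delta(a)\equiv2\EE(a)-a\EE'(a). \label{deriv}
\end{align}

The right side of Eq.~(\ref{stein}) counts self-stresses. Every space $W$ of self-stresses of the perfect lattice satisfies (Appendix~\ref{app:lattice})
\begin{align}
\kappa_-\dim W-C\le T(W)\le\kappa_+\dim W+C, \label{kappa}
\end{align}
where
\begin{align}
(\kappa_-,\kappa_+)=
\begin{cases}
\left(\frac{3+\nu}{4},\,1\right)& d=2,\\[2pt]
\left(\nu,\,\nu+(1-\nu)\frac{Z_0}{2}\right)& d\ge3.
\end{cases}
\end{align}

It remains to return to the full model. Equation~(\ref{close0}) is not enough for this, because an arbitrarily small change of the forces can open or close many contacts. In Appendix~\ref{app:transfer} we prove that, with probability at least $1-2e^{-M}$, all minima satisfy
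\begin{align}
\kappa_-N_s-\rho M\le T(S(G^0))\le\kappa_+N_s+\rho M, \label{transfer}
\end{align}
with $\rho=C(1/K+1/|\ln\theta|+1/M)$.

\section{Scaling of contact number}

Equations~(\ref{close0}), (\ref{stein}), (\ref{deriv}), and (\ref{transfer}), together with the properties of $\EE$ proved in Appendix~\ref{app:eos}, give our main result.

\begin{result}\label{res:main}
Fix $a$, choose any minimum in each sample, let $N\to\infty$, and then take the limit (\ref{limit}). Then $\E V/(M\eta^2)\to\EE(a)$ and $\E p/\eta\to\EE'(a)$. Every limit point $\overline{\delta z}$ of $\E\,\delta z$ obeys
\begin{align}
\kappa_-\overline{\delta z}\le Z_0\,\Delta(a)\le\kappa_+\overline{\delta z}. \label{main}
\end{align}
The function $\EE$ is convex and continuously differentiable. It vanishes exactly for $a\le-g$, where
\begin{align}
\frac{\sqrt{21/\pi}}{2Z_0}\le g\le\sqrt{2\ln d}. \label{g}
\end{align}
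For $a>-g$, the ratio $\Delta/\EE'$ is positive and nonincreasing, and it tends to $g$ as $a\downarrow-g$. For $a\ge0$, $\Delta(a)\ge\EE(0)>0$.
\end{result}

From here to the end of this section, $\delta z$, $p$, and $V$ denote averages in this limit. The crystal jams at the mean diameter $\sigma_J=1-g\eta$. If $d=2$ or $\nu>0$, then $\kappa_->0$, and $\delta z$ is bounded above and below by constant multiples of $\min(1,p/\eta)$. If $d\ge3$ and $\nu=0$, only the lower bound follows.

For polydisperse disks ($d=2$, $\nu=0$), Eq.~(\ref{main}) reads $6\Delta\le\delta z\le8\Delta$ at every compression. As $p/\eta\to0$,
\begin{align}
[6g-o(1)]\,\frac p\eta\le\delta z\le8g\,\frac p\eta, \label{disks}
\end{align}
with $0.21<g<1.18$.

For independent ranges ($\nu=1$), we have $\kappa_\pm=1$ in every dimension, and the sum rule is an equality:
\begin{align}
\delta z=\frac{Z_0}{\eta^2}\left[\frac{2V}{M}-\eta a\,p\right]\simeq Z_0\,\frac{1-\sigma_J}{\eta^2}\,p. \label{exact}
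\end{align}
The last form holds for $p/\eta\to0$. The equation of state thus fixes the whole crossover of the contact number, with no free parameter.

We can check Eq.~(\ref{exact}) against the replica symmetric solution, in the notation of Ref.~\cite{ikeda}. To leading order in $\eta$, that solution reads
\begin{align}
z&=\alpha\Pr(X>0)=1+1/\chi,\quad (1+\chi)p=\alpha\,\E X_+,\nonumber\\
2e&=q_0/\chi^2=\alpha\,\E X_+^2/(1+\chi)^2,
\end{align}
where $X$ is Gaussian with mean $a$ and variance $q_0+\eta^2$. The identity $\E X_+^2=a\,\E X_++(q_0+\eta^2)\Pr(X>0)$ turns these equations into $\eta^2(z-1)=2e-ap$. This is the same sum rule.

The order of limits is not essential for the linear law. If $N\to\infty$ and the limit (\ref{limit}) are taken jointly in any way, then (Appendix~\ref{app:eos})
\begin{align}
\kappa_+\delta z&\ge-Z_0a\,p/\eta-o(1),\nonumber\\
\kappa_-\delta z&\le Z_0g\,p/\eta+o(1). \label{joint}
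\end{align}
This includes the case $K\gg N$, where the restriction (\ref{wall}) is inactive.

\section{Isostaticity}

Result~\ref{res:main} sends $\eta$ to zero before $p/\eta$. The next bound, proved in Appendix~\ref{app:iso}, allows $p\to0$ at fixed $\eta$. It does not require mechanical equilibrium.

\begin{result}\label{res:iso}
Let $d=2$ or $\nu>0$. There is a constant $\epsilon_0>0$ such that, for $\eta\le\epsilon_0$ and any $N$, the following holds with probability at least $1-2e^{-N}$. In every configuration that obeys Eq.~(\ref{wall}) with $\epsilon=\epsilon_0$ and has $p\le\eta/2$, every set $G$ of contacts touching $N_G$ particles satisfies
\begin{align}
\frac{|G|-dN_G}{N}\le\frac{C}{\ln(\eta/p)}. \label{iso}
\end{align}
The same holds if the $\xi$'s are uniformly distributed.
\end{result}

For disks near the triangular lattice, this extends the isostatic bound of Refs.~\cite{isostatic,sticky} to positive pressure, uniformly in $N$. A perfect crystal has $d(d-1)/2$ excess contacts per particle at every $p>0$. Any small $\eta>0$ removes all of them as $p\to0$, even if the thermodynamic limit is taken first.

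\section{Summary and discussion}

We have proved a sum rule for the contact number of weakly disordered crystals in finite dimensions. It carries the mean-field law $\delta z\sim p/\eta$ over to the many-body problem, and it identifies the amplitude with the shift of the jamming point. The amplitude is exact for independent ranges, and is fixed within a factor $4/3$ for polydisperse disks.

For Gaussian disks, the asymptotic exponent of $\delta z$ is therefore $1$. This suggests that the value $0.83$ of Ref.~\cite{zhang} is an effective exponent. Indeed, for $\nu=1$ the ratio $\delta z/p$ is nonincreasing in $p$, so that a fit over a finite window can only underestimate the exponent. Two cautions apply to this comparison. Reference~\cite{zhang} mostly uses uniform sizes, which Result~\ref{res:main} does not cover. It also measures $Z-2d$, which has the same exponent as $\delta z$ provided that a finite fraction of the particles bears load. We have not proved the latter property.

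Several problems remain. Our error $\rho$ is logarithmic, so we obtain the linear law at small fixed $p/\eta$, and not throughout $\eta^2\ll p\ll\eta$. We have not established RSB or the $p^{1/2}$ regime. For additive spheres on the fcc lattice, the upper bound on $\delta z$ is open. There are about $3N$ self-stresses but only $N$ radii in that case, so that many self-stresses do not couple to the disorder.

\onecolumngrid
\appendix

\section{Lattice estimates}
\label{app:lattice}

We use the numbers $\bc_k\cdot w_i$ as coordinates of $w$. They define a norm equivalent to the Euclidean one, and in these coordinates $R$ is an integer matrix.

\subsection{Korn inequality}

Every periodic $v$ satisfies
\begin{align}
|\nabla v|^2\le C|Rv|^2. \label{korn}
\end{align}
To see this, take a Fourier mode with phases $\phi_0,\dots,\phi_d$ and amplitude $\hat v\in\mathbb{C}^{d+1}$, where $\sum_k\hat v_k=0$. Put $m_{kl}=|e^{i\phi_k}-e^{i\phi_l}|^2$. The two norms are proportional to $\sum m_{kl}|\hat v|^2$ and $\sum m_{kl}|\hat v_k-\hat v_l|^2$. Label the indices so that $m_{01}$ is the largest weight. By the triangle inequality, each $k$ has $m_{0k}\ge m_{01}/4$ or $m_{1k}\ge m_{01}/4$. The pairs with weight at least $m_{01}/4$ thus connect all indices, and the second sum is at least $c\,m_{01}|\hat v|^2$.

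\subsection{Saturated constraints}

Periodicity gives $\sum_\mu(Rw)_\mu=0$, and Eq.~(\ref{q}) gives $-Rw\le f+q-\ell$. Hence $\sum|(Rw)_\mu|\le2\sum(|\ell_\mu|+f_\mu+q_\mu)$. By Eq.~(\ref{korn}), $\sum q_\mu\le C\eta|Rw|^2\le C\epsilon\sum|(Rw)_\mu|$. For $\epsilon$ below a small constant, every $w\in\Omega_K$ therefore obeys
\begin{align}
\sum_\mu\left(|(Rw)_\mu|+q_\mu\right)\le C\sum_\mu(|\ell_\mu|+f_\mu). \label{L1}
\end{align}
Let $J$ be the set of ends of the bonds that saturate a constraint. Then $cK^2|J|\le|\nabla w|^2\le CK\sum|(Rw)_\mu|$. The same argument applies to $w^0$, with $q=0$. Using Eq.~(\ref{close0}), we find for every minimum
\begin{align}
|J|+|J^0|\le C(M+|\ell|^2)/K. \label{J}
\end{align}

\subsection{Coupling of self-stresses to the disorder}

We have
\begin{align}
\ip{\omega}{\Gamma\omega}=\nu|\omega|^2+\frac{1-\nu}{4}\sum_i\Big(\sum_{\mu\ni i}\omega_\mu\Big)^2 .
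\end{align}
The sum over $i$ lies between $0$ and $2Z_0|\omega|^2$, which proves Eq.~(\ref{kappa}) for $d\ge3$.

For $d=2$, let $\psi_i$ be the wheel self-stress~\cite{tighe}. It equals $+1$ on the six bonds at $i$ and $-1$ on the surrounding hexagon. Its site sums are $6$ at $i$ and $-1$ at each neighbor. At a nonzero wave vector, Eq.~(\ref{korn}) shows that the self-stresses form a space of dimension one. Let $\varphi_1+\varphi_2+\varphi_3=0$ be the phases along the three sides of a triangle, and put $s_k=\sin(\varphi_k/2)$. The Fourier transform of $\psi$ has modulus $4|s_2s_3|$ on the first family of bonds, and cyclically. It is nonzero, so it spans that space. Its site sum has modulus $4\sum_ks_k^2$. For $\nu=0$ we get
\begin{align}
\frac{\ip{\omega}{\Gamma\omega}}{|\omega|^2}=\frac{(s_1^2+s_2^2+s_3^2)^2}{4(s_1^2s_2^2+s_2^2s_3^2+s_3^2s_1^2)}\in\left[\frac34,1\right]. \label{ratio}
\end{align}
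The lower bound is the Cauchy--Schwarz inequality. The upper bound is the positivity of Heron's formula, since the $|s_k|$ obey the triangle inequalities. The zero wave vector contributes only three dimensions. As $\Gamma$ is translation invariant and linear in $\nu$, Eq.~(\ref{kappa}) follows.

\section{Equation of state}
\label{app:eos}

\subsection{Thermodynamic limit}

We use a standard homogenization argument~\cite{dalmaso}. Let $\Lambda_m=\{\sum_kx_k\bc_k:0\le x_k\le m\}$, and define
\begin{align}
\EE(a,s)=\inf_m\EE_m(a,s),\qquad
\EE_m(a,s)=\frac{1}{Z_0m^d}\,\E\inf_w\sum_{\mu\subset\Lambda_m}(a+sb_\mu-(Rw)_\mu)_+^2 .
\end{align}
Here $w$ vanishes on the boundary of $\Lambda_m$ and is otherwise free. Rescaling $w$ gives $\EE(a,s)=s^2\EE(a/s)$ for $s>0$, where $\EE(a)=\EE(a,1)$.

For an upper bound, we tile the torus with copies of $\Lambda_m$. In each copy we use the best $w$ that obeys the constraints of $\Omega_K$, and we put $w=0$ on the $O(mL^{d-1})$ remaining sites. By dominated convergence, the constraints cost nothing as $K\to\infty$. Thus, for any joint limit,
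\begin{align}
\limsup_{L,K\to\infty}\EE_{L,K}\le\EE. \label{up}
\end{align}

For a lower bound, fix $K$ and a sequence of sizes that realizes $\liminf_L\EE_{L,K}$. We realize the disorder of all tori on one infinite lattice, using boxes centered at the origin. Along a subsequence, each $\nabla_\mu w^0$ converges weakly in $L^2$ to a random vector $X_\mu$ bounded by $CK$. The field $X$ has zero mean and sums to zero around closed loops. It is also stationary, as one sees by testing the translation covariance of $w^0$ against local functions of $\xi$. By convexity, its mean energy per bond is at most $\liminf_L\EE_{L,K}$.

Write $X=\nabla w$ with $w_0=0$. The mean ergodic theorem, applied along each $\bc_k$, gives $\E|w_x|^2=o(m^2)$ uniformly for $x\in\Lambda_m$. We multiply $w$ by a cutoff that falls linearly from one to zero within a distance $\delta m$ of the boundary. This changes the gradient only on a fraction $O(\delta)$ of the bonds, where its mean square remains $O(K^2)+o(1)/\delta^2$. Letting $m\to\infty$ and then $\delta\to0$, we get $\EE\le\liminf_L\EE_{L,K}$ for every $K$. Together with Eq.~(\ref{up}), this proves convergence.

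The functions $\EE_{L,K}$ are convex in $(a,s)$. At $s=1$, their derivatives are $\E\sum f^0_\mu/M$ and $\E\ip{b}{f^0}/M$. The first is $1$-Lipschitz in $a$, so $\EE$ is continuously differentiable. Derivatives of convex functions converge wherever the limit is differentiable, which proves Eq.~(\ref{deriv}).

\subsection{Jamming point}

The function $\EE$ is nonnegative and nondecreasing, so its zero set has the form $a\le-g$ once we prove the two bounds in Eq.~(\ref{g}).

Any self-stress $\omega\ge0$ satisfies $\frac12|(\ell-Rw)_+|^2\ge\ip{\omega}{\ell}-\frac12|\omega|^2$. Let $\psi_i$ be the wheel at $i$ in the plane of $\bc_1$ and $\bc_2$. A bond belongs to at most four wheels, so the self-stress
\begin{align}
\omega=\lambda\Big(1+\frac14\sum_i\operatorname{sgn}\ip{\psi_i}{b}\,\psi_i\Big)
\end{align}
takes values in $[0,2\lambda]$. Since $\ip{\psi_i}{1}=0$, we have $\E\ip{\omega}{\ell}=\lambda(Ma+\frac N4\E|\ip{\psi_i}{b}|)$. The variance of $\ip{\psi_i}{b}$ is $\frac{21}{2}(1-\nu)+12\nu$, so $\E|\ip{\psi_i}{b}|\ge\sqrt{21/\pi}$. Taking $\lambda$ small shows that $\EE(a)>0$ for $a>-\sqrt{21/\pi}/(2Z_0)$.

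Next let $\gamma>\sqrt{2\ln d}$. In $\Lambda_m$, put $\tilde b_\mu=b_\mu$ on the bonds at least $\sqrt m$ steps from the boundary, and $\tilde b_\mu=0$ elsewhere. By Farkas' lemma, $Rw\ge\tilde b-\gamma$ has a solution vanishing on the boundary if $\ip{\omega}{\tilde b-\gamma}\le0$ for every $\omega\ge0$ that is balanced at the interior sites.

Fix $k\in\{0,\dots,d\}$, and orient the bonds parallel to $\be_k-\be_l$, $l\ne k$, in that direction. The $k$th component of force balance says that $\omega$ is a conserved flow on these bonds. The flow has no cycles, so it is a positive combination of directed paths between boundary sites. A path on which $\tilde b$ is not identically zero has $n\ge\sqrt m$ steps. There are at most $(m+1)^dd^n$ paths of $n$ steps, and the sum of $\tilde b$ along each is a centered Gaussian variable of variance at most $n$. The probability that some such sum exceeds $\gamma n$ is therefore at most
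\begin{align}
(d+1)(m+1)^d\sum_{n\ge\sqrt m}d^ne^{-\gamma^2n/2}\to0 .
\end{align}
Outside this event, we sum over the paths and over $k$. Each bond is counted twice, and we obtain $\ip{\omega}{\tilde b-\gamma}\le0$. Only the $o(m^d)$ bonds near the boundary then carry energy, at most $b_\mu^2/2$ each. On the exceptional event we take $w=0$. Hence $\EE(-\gamma)=0$.

\subsection{Shape of the scaling function}

The quantity $\min_w|(\ell-Rw)_+|$ is nonnegative and convex in $a$. So is its root mean square over the disorder, and hence so is $\sqrt{\EE}$. For $a>-g$, the tangent to $\sqrt{\EE}$ at $a$ crosses zero at
\begin{align}
a-2\EE/\EE'=-\Delta/\EE' .
\end{align}
By convexity, this point lies in $[-g,a]$ and is nondecreasing in $a$. Thus $\Delta/\EE'$ is nonincreasing and tends to $g$ as $a\downarrow-g$. It is positive for $a<0$.

Since $\sum f^0_\mu\ge\sum\ell_\mu$, we have $\EE'\ge a$, and so $\EE(a)\ge\EE(0)+a^2/2$ for $a\ge0$. Convexity in $s$ gives $\Delta(a)\ge\EE(a,1)-\EE(a,0)\ge\EE(0)$, where we used $\EE(a,0)\le a^2/2$.

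\subsection{Joint limits}

Optimality gives $\ip{f^0}{Rw^0}\ge\ip{f^0}{Rv}$ for all $v\in\Omega_K$. Taking $v=0$, we find
\begin{align}
\ip{b}{f^0}=|f^0|^2-a\sum_\mu f^0_\mu+\ip{f^0}{Rw^0}\ge-a\sum_\mu f_\mu^0 .
\end{align}
Now let $v$ be the minimizer in $\Omega_{\sqrt K}$ at compression $-g$. Since $\sqrt Kv\in\Omega_K$ and $\ip{f^0}{Rw^0}\le|\ell|^2$, we have
\begin{align}
\ip{b}{f^0}\le g\sum_\mu f^0_\mu+|\ell|\,|(b-g-Rv)_+|+|\ell|^2/\sqrt K .
\end{align}
By Eq.~(\ref{up}) and $\EE(-g)=0$, the last two terms have mean $o(M)$ in any joint limit. Equations~(\ref{close0}), (\ref{stein}), and (\ref{transfer}) then give Eq.~(\ref{joint}).

\section{Contact number of the full model}
\label{app:transfer}

Here we prove Eq.~(\ref{transfer}). We work on the event $|\ell|^2\le CM$, which has probability at least $1-e^{-M}$. On it, $|f|\le C\sqrt M$, $|f-f^0|\le C\sqrt{\theta M}$, and $|J|+|J^0|\le CM/K$. We assume that $\theta$ and $\eta$ are small, and note that $\epsilon\le\sqrt\theta$.

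\subsection{Two counting bounds}

Let $A$ be the matrix $R^T$ restricted to the bonds in a set $G$ and the sites outside a set $J$. For $t<1/2$, let $U_t(G,J)$ be the span of the eigenvectors of $A^TA$ with eigenvalue at most $t^2$. Then
\begin{align}
\dim U_t(G,J)\le\dim S(G)+d|J|+CM/|\ln t|. \label{luck}
\end{align}
The first two terms bound the dimension of the kernel. The product of the nonzero eigenvalues is a positive integer, and each eigenvalue is at most $C$. If $n$ of them lie in $(0,t^2]$, then $t^{2n}C^M\ge1$, which gives the last term. This argument is due to L\"uck~\cite{luck}.

Next, consider a fixed family of at most $e^{CM}$ subspaces $W$. With probability at least $1-e^{-M}$, all of them satisfy
\begin{align}
|P_W\ell|\le t\sqrt M\quad\Longrightarrow\quad T(W)\le CM/|\ln t|. \label{ball}
\end{align}
Indeed, suppose that $P_W\Gamma P_W$ has $k$ eigenvalues above $t$. The corresponding components of $\ell$ have a joint density of at most $(2\pi t)^{-k/2}$. The probability that they lie in a ball of radius $t\sqrt M$ is at most $t^{k/2}(M/2)^{k/2}/(k/2)!\le t^{k/2}e^{M/2}$. A union bound thus disposes of all $W$ with $k\ge C'M/|\ln t|$, for a large constant $C'$. For the others, $T(W)\le Ck+tM$.

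Below we use Eq.~(\ref{ball}) with $t=C\theta^{1/4}$. The subspaces are indexed by two sets of bonds and one set of sites, so there are at most $e^{CM}$ of them. The bounds therefore hold for all minima at once.

\subsection{Upper bound on $N_s$}

Let $G$ be the contact set of a minimum. Its self-stresses obey $|R^T\omega|=|(R-R_u)^T\omega|\le C\epsilon|\omega|$. By the min--max principle and Eq.~(\ref{luck}),
\begin{align}
N_s\le\dim U_{C\epsilon}(G,\emptyset)\le\dim S(G)+\rho M. \label{u1}
\end{align}
Put $W=S(G)\cap S(G^0,J^0)^\perp$. On $G$ we have $\ell=f+q+Rw$, and $f^0\in S(G^0,J^0)$. Every $\omega\in W$ therefore satisfies $\ip{\omega}{\ell}=\ip{\omega}{f-f^0+q}$. Thus $|P_W\ell|\le C\sqrt{\theta M}$, and Eq.~(\ref{ball}) gives $T(W)\le\rho M$. Moreover,
\begin{align}
\dim S(G)\le\dim W+\dim S(G^0)+d|J^0|.
\end{align}
We multiply by $\kappa_-$ and use Eqs.~(\ref{kappa}) and (\ref{u1}). After enlarging the constant in $\rho$, this gives the first inequality of Eq.~(\ref{transfer}).

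\subsection{Lower bound on $N_s$}

Let $G_s=\{\mu:f_\mu>\sqrt\theta\}$ be the set of strong contacts, and let $f_s$ be the restriction of $f$ to it. Outside $J$ we have $R_u^Tf=0$. The matrix $A$ associated with $(G_s,J)$ therefore obeys
\begin{align}
|Af_s|\le C\epsilon|f|+C|f-f_s|\le C\sqrt{\theta M}.
\end{align}
It follows that $f_s$, and hence $f^0$, is within $C\theta^{1/4}\sqrt M$ of $U=U_{\theta^{1/4}}(G_s,J)$.

Put $W=S(G^0)\cap U^\perp$. For $\omega\in W$ we have $\ip{\omega}{\ell}=\ip{\omega}{f^0}$, so $|P_W\ell|\le C\theta^{1/4}\sqrt M$ and $T(W)\le\rho M$. The orthogonal complement of $W$ in $S(G^0)$ has dimension at most $\dim U$. Equations~(\ref{kappa}) and (\ref{luck}) then give
\begin{align}
T(S(G^0))\le\kappa_+\dim S(G_s)+\rho M. \label{l1}
\end{align}

It remains to show that the geometric distortion does not destroy these self-stresses. This follows from stability under prestress, which also underlies the arguments of Ref.~\cite{wyart}. Near the minimum, $V\le\frac12\sum_{\mu\in G}h_\mu^2$, with equality at the minimum itself. For every $v$ that vanishes on $J$, the second derivative of this smooth function is therefore nonnegative:
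\begin{align}
\sum_{\mu\in G}(R_uv)_\mu^2\ge\sum_{\mu\in G}\frac{F_\mu}{r_\mu}\left[|\nabla_\mu v|^2-(R_uv)_\mu^2\right]. \label{stable}
\end{align}
Here $r_\mu\le2$ is the bond length. Each bracket is nonnegative, and $F_\mu>\eta\sqrt\theta$ on $G_s$. Hence
\begin{align}
\sum_{\mu\in G_s}|\nabla_\mu v|^2\le\frac{4}{\eta\sqrt\theta}\sum_{\mu\in G}(R_uv)_\mu^2 .
\end{align}
Suppose that the restriction $\omega$ of $R_uv$ to $G$ belongs to $S(G_s)$. Then
\begin{align}
|\omega|^2=\ip{\omega}{(R_u-R)v}\le\frac{C\epsilon}{(\eta\sqrt\theta)^{1/2}}|\omega|^2=C\theta^{1/4}|\omega|^2,
\end{align}
so $\omega=0$. These restrictions form a subspace of $\mathbb{R}^G$ of codimension at most $N_s+d|J|$, which meets $S(G_s)$ only at zero. Thus $\dim S(G_s)\le N_s+d|J|$. With Eq.~(\ref{l1}), this proves the second inequality of Eq.~(\ref{transfer}).

\subsection{Relation to the Maxwell count}

Suppose that no gap is exactly zero. Rank counting gives $N_s=|G|-dN_++N_0$, where $N_0$ is the number of zero modes of the particles that bear load~\cite{calladine}. By Eq.~(\ref{stable}), a zero mode that vanishes on $J$ is constant on each connected component of $G$. A component that avoids $J$ is balanced by strictly repulsive forces. It has no extremal particle, so it winds around the torus and contains at least $L$ sites. Hence $0\le N_0\le d|J|+dN/L$, and $\delta z=(N_+/N)(Z-2d)+O(1/K+1/L)$.

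\section{Isostaticity at fixed polydispersity}
\label{app:iso}

We again restrict to $|\ell|^2\le CM$. Fix a nonempty set of bonds $G$ and a number $t\le1$. Let $B$ be the event that some allowed configuration has $p\le t\eta$ and has all bonds of $G$ in contact. We will show that
\begin{align}
\Pr(B)\le e^{CM}t^{|G|-dN_G}. \label{B}
\end{align}
For each $G$ with $k=|G|-dN_G\ge1$, we then choose $t=e^{-C'N/k}$ with $C'$ large. A union bound over the $2^M$ sets $G$ shows that none of these events occurs, with probability at least $1-e^{-N}$. This is Eq.~(\ref{iso}).

To prove Eq.~(\ref{B}), fix $w=0$ at one particle of $G$. Starting from a configuration that realizes $B$, move each coordinate of the other particles of $G$ by at most $t$, and each remaining coordinate by at most $1$. By Eq.~(\ref{L1}), the resulting configurations satisfy
\begin{align}
\sum_{\mu\in G}|h_\mu|/\eta\le CtM,\qquad \sum_\mu|h_\mu|/\eta\le CM,\qquad\sum_\mu|(Rw)_\mu|\le CM. \label{three}
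\end{align}
They fill a volume of at least $t^{d(N_G-1)}$, and they obey Eq.~(\ref{wall}) with $\epsilon=C\epsilon_0$. We will use that an $\ell^1$ ball of radius $CtM$ in $n$ dimensions has volume $(2CtM)^n/n!\le t^ne^{2CM}$.

\subsection{Case $\nu>0$}

Condition on the site variables. The $b_\mu$ are then independent with bounded density. For fixed $w$, the first inequality in Eq.~(\ref{three}) has probability at most $e^{CM}t^{|G|}$. By Eq.~(\ref{korn}), $R$ has $d(N-1)$ independent rows, and their determinant is a nonzero integer. The set of $w$ obeying the third inequality therefore has volume at most $e^{CM}$. Fubini's theorem gives $t^{d(N_G-1)}\Pr(B)\le e^{CM}t^{|G|}$, which implies Eq.~(\ref{B}).

\subsection{Case $d=2$, $\nu=0$}

Let $y$ range over the bond vectors that are constant on each of the three bond families and have zero sum. They form a plane. Consider the map
\begin{align}
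\Phi(w,\xi,y)=h/\eta+y=Rw+q(w)-a-D\xi+y
\end{align}
between spaces of dimension $3N$. Its linear part satisfies
\begin{align}
|Rv-D\zeta+y|\ge c\,(|\nabla v|+|\zeta|+|y|). \label{bilip}
\end{align}
To see this, project onto the self-stresses, which removes $Rv$. At nonzero wave vectors, Eq.~(\ref{ratio}) controls $\zeta$. At zero wave vector, $D\zeta$ is uniform and orthogonal to $y$, so both are controlled. Equation~(\ref{korn}) then controls $\nabla v$.

On the convex domain considered here, $|q(w)-q(w')|\le C\epsilon_0|\nabla(w-w')|$. For small $\epsilon_0$, differences of $\Phi$ therefore obey Eq.~(\ref{bilip}) as well, and $\Phi$ is injective. Its Jacobian is at least $e^{-CM}$, because the lattice Laplacian with one site removed has a positive integer determinant.

For each $\xi\in B$, take the configurations constructed above, together with all $y$ whose entries are at most $t$ in modulus. These pairs $(w,y)$ fill a volume of at least $ct^{2N_G}$. By the first two inequalities in Eq.~(\ref{three}), all the images under $\Phi$ lie in one set of volume at most $e^{CM}t^{|G|}$. Hence the Lebesgue measure of $B$ is at most $e^{CM}t^{|G|-2N_G}$. Since $\xi$ has a density of at most $e^{CM}$, Eq.~(\ref{B}) follows.

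Both cases use only independence, a bounded density, and the bound on $|\ell|$. They therefore apply to uniform disorder as well.

\twocolumngrid

\end{document}
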